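\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\uh}{\underline{h}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{The Maximum Likelihood Estimator of GARCH Models With Markovian Switching}
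\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Markov-switching GARCH(1,1) model the conditional variance depends on the whole
unobserved regime path, and the limit law of the exact maximum likelihood estimator has
remained unknown. For Gaussian innovations we prove that this estimator is strongly
consistent, asymptotically normal and efficient. The only stability condition is strict
stationarity, which is a condition on average over the regimes. Thus some regimes may be
explosive and the observations may have infinite variance. Identifiability and nonsingularity
of the Fisher information are proved whenever the regimes are distinct. Two examples are
given, and the second shows how the likelihood can be replaced by one that is evaluated in
polynomial time.
\end{abstract}

\section{Introduction}

Volatility models driven by a hidden Markov chain are a standard description of financial
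series that alternate between calm and turbulent periods (see, e.g., \cite{Cai,Gray,HS}).
The direct way to build such a model is to let every coefficient of a GARCH recursion depend
on the current regime. Stationarity, ergodicity and moments of the resulting Markov-switching
GARCH model are well understood \cite{BPR,FRZ,FZ08}. In particular, Francq, Roussignol and
Zako\"ian \cite{FRZ} showed that a stationary solution can exist although some regimes, taken
alone, are explosive. What matters is a growth rate averaged over the stationary distribution
of the chain.

Much less is known about likelihood inference. The variance at time $t$ depends on all earlier
regimes, so the likelihood is a sum over exponentially many paths and admits no finite filter.
This path dependence led Cai \cite{Cai} and Hamilton and Susmel \cite{HS} to drop the lagged
variance, and Gray \cite{Gray}, Klaassen \cite{Kl} and Haas et al.\ \cite{HMP} to modify the
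recursion. Limit theorems are available when path dependence is absent. Consistency for
switching ARCH models was proved in \cite{FRZ}. Asymptotic normality was proved by Bickel et
al.\ \cite{BRR} for hidden Markov models, by Douc et al.\ \cite{DMR} and by Kasahara and
Shimotsu \cite{KS} for switching autoregressions of finite order, and by Krabbe \cite{Kr} for
a class containing the model of \cite{HMP}. For switching GARCH models, Xie \cite{Xie}
obtained a consistency result by passing to an ARCH($\infty$) form and examined asymptotic
normality by simulation. Francq and Zako\"ian \cite{FZ08} proposed a moment estimator, which
needs finite moments of high order. Bayesian sampling \cite{BPR}, Monte Carlo EM \cite{Aug}
and collapsing filters \cite{ABM} have made the path-dependent likelihood usable in practice.
To our knowledge, however, no limit law has been proved for its maximizer, even when every
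regime is stable.

Our starting point is an idea from the numerical analysis of switching diffusions. Li, Ma,
Yang and Yuan \cite{LMYY}, building on \cite{BSY,BGM}, studied an implicit scheme whose
contraction rate changes sign with the regime. They took moments of a small order $p$ and used
a Perron--Frobenius estimate to turn a negative average rate into uniform moment bounds and
exponential attraction of coupled solutions. The switching GARCH recursion has the same
structure. There is one obstacle: the estimate holds under the law of the chain, whereas the
likelihood involves every regime path, including paths along which the recursion expands.

This paper removes that obstacle and settles the asymptotic theory for the Gaussian model of
order $(1,1)$. We draw two regime paths independently from their conditional law given the
data. Each of them has, unconditionally, the law of the true chain, so the small-moment
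estimate applies to both. Exchanging segments between the two paths then shows that the
regimes are mixing conditionally on the data. From this we derive local asymptotic normality.
We pass to the estimator by the method of Ibragimov and Has'minskii \cite{IH}, in which the
score at each parameter is estimated only under that same parameter. A separate Laplace
transform argument shows that three consecutive observations identify the parameter, both
globally and to first order.

Section \ref{sec:pre} introduces the model and proves the estimates on contraction in average.
Section \ref{sec:mle} establishes conditional mixing and identifiability, and then the two
main results, Theorems \ref{th:lan} and \ref{th:mle}. Section \ref{sec:ex} contains two
examples.

\section{Preliminary}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_m$ for the $L^m$ norm, $\Rightarrow$ for
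convergence in law and $o_P(1)$ for a term tending to zero in probability. The density of
$\NN(0,h)$ is $\phi(y;h)$, and $\nabla$ is the gradient with respect to the parameter. For a
measure $\nu$ we put $\nu(\varphi)=\int\varphi\,d\nu$.

Let $(r_t)$ be a Markov chain on $\Sp=\{1,\dots,N\}$ with transition matrix $Q=(q_{ij})$ and
stationary distribution $\mu$. Let $(\eta_t)$ be independent $\NN(0,1)$ variables, independent
of the chain. The model is
\begin{equation}\label{model}
 Y_t=\sqrt{h_t}\,\eta_t,\qquad
 h_{t+1}=\omega_{r_{t+1}}+\alpha_{r_{t+1}}Y_t^2+\beta_{r_{t+1}}h_t ,
\end{equation}
and only $(Y_t)$ is observed. The parameter $\theta\in\RR^d$, $d=N(N+2)$, consists of the
triples $\vartheta_j=(\omega_j,\alpha_j,\beta_j)$ and of the $q_{ij}$ with $j<N$. Let $\Theta$
be the open set on which all $\omega_j,\alpha_j,\beta_j$ and all entries of $Q$ are positive
and
\begin{equation}\label{gamma}
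 \gamma(\theta):=\sum_{j\in\Sp}\mu_j\,\E\log(\alpha_j\eta_1^2+\beta_j)<0 .
\end{equation}
This is the strict stationarity condition of \cite{FRZ}. We denote the true parameter by
$\theta_0$ and the set over which the likelihood is maximized by $K$.

\begin{assp}\label{a1}
$K$ is a compact subset of $\Theta$ and $\theta_0$ is an interior point of $K$.
\end{assp}

\begin{assp}\label{a2}
The $N$ triples of $\theta_0$ are pairwise distinct, and $K$ contains no point obtained from
$\theta_0$ by a nontrivial permutation of the regime labels.
\end{assp}

Both assumptions are in force from now on. Fix a compact neighbourhood $K'\subset\Theta$ of
$K$ which also contains no such relabelling. Fix any
$x_*=(i_*,h_*)\in\Sp\times(0,\infty)$, which will serve as the starting value in the
likelihood. Choose $\uh>0$ smaller than $h_*$ and than every $\omega_j$ on $K'$. We use the
state space $\Sp\times[\uh,\infty)$; since $\uh$ may be taken arbitrarily small, this excludes
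no initial state. The letters $C,c$ denote positive constants that may change from line to
line. They may depend on the order of a moment, but not on $\theta\in K'$ or on time indices.

Put
\[
 X_t=(r_t,h_t),\qquad W_t=(Y_t,r_{t+1}),\qquad \F_t=\sigma(r_s,\eta_{s-1}:s\le t).
\]
Then $(X_t)$ is a Markov chain and $X_{t+1}$ is a function of $h_t$ and $W_t$. Let
$\bfP_\theta$ be its transition operator, and let $\PP_{\theta,x}$ be the law of the process
started from $X_1=x$. For $s\le t$ define
\[
 A_{s,t}=\prod_{k=s+1}^t(\alpha_{r_k}\eta_{k-1}^2+\beta_{r_k}),\qquad
 B_{s,t}=\prod_{k=s+1}^t\beta_{r_k}\le A_{s,t}.
\]
The product $A_{s,t}$ propagates a change of $h_s$ when the innovations are held fixed, and
$B_{s,t}$ does so when the observations are held fixed. The next lemma is the discrete-time
counterpart of \cite[Lemma 2.1]{LMYY}.

\begin{lemma}\label{le:pf}
There are $p,\rho\in(0,1)$ such that, for all $\theta\in K'$ and $s\le t$,
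\[
 \E\big(A_{s,t}^p\mid\F_s\big)\le C\rho^{t-s},\qquad
 \E\big(h_t^p\mid\F_s\big)\le C\big(1+\rho^{t-s}h_s^p\big).
\]
\end{lemma}

\begin{proof}
Let $Q_p$ be the positive matrix with entries $q_{ij}\E(\alpha_j\eta_1^2+\beta_j)^p$. Its
Perron root is simple, and hence smooth in $(\theta,p)$. At $p=0$ the root equals $1$, with
left and right eigenvectors $\mu$ and $\mathbf 1$, so its derivative in $p$ is $\gamma(\theta)$.
By \eqref{gamma} and compactness, for some $p\in(0,1)$ the root is at most $\rho<1$ on all of
$K'$. The positive right eigenvector $v$ is continuous in $\theta$, and
\[
 \E(A_{s,t}^p\mid\F_s)=(Q_p^{t-s}\mathbf 1)_{r_s}\le\rho^{t-s}\max_jv_j/\min_jv_j .
\]
The second bound follows from $h_t=A_{s,t}h_s+\sum_{k=s+1}^t\omega_{r_k}A_{k,t}$ and the
subadditivity of $x\mapsto x^p$.
\end{proof}

We keep $p$ fixed and allow $\rho<1$ to be increased finitely many times. For a function
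$\varphi$ that is $C^1$ in $h$, set
$\|\varphi\|_*=\sup|\varphi|+\sup|h\,\partial_h\varphi|$.

\begin{theorem}\label{th:inv}
For $\theta\in K'$, equation \eqref{model} has a stationary ergodic solution indexed by
$\mathbb Z$, with law $\bP_\theta$. Its variance process satisfies
$\bE_\theta\bar h_t^p\le C$ and
\begin{equation}\label{series}
 \bar h_t=\sum_{k\le t}(\omega_{r_k}+\alpha_{r_k}Y_{k-1}^2)B_{k,t}.
\end{equation}
If $\pi_\theta$ is the law of $(r_t,\bar h_t)$, then for $k\ge0$ and $\theta,\theta'\in K'$,
\begin{gather}
 |\bfP_\theta^k\varphi(i,h)-\pi_\theta(\varphi)|+|h\,\partial_h\bfP_\theta^k\varphi(i,h)|
 \le C\|\varphi\|_*\rho^k(1+h^p),\label{contr}\\
 |\pi_\theta(\varphi)-\pi_{\theta'}(\varphi)|\le C\|\varphi\|_*|\theta-\theta'|.\label{lip}
\end{gather}
\end{theorem}

\begin{proof}
Take a stationary chain and put $\bar h_t=\sum_{k\le t}\omega_{r_k}A_{k,t}$. By Lemma
\ref{le:pf} the series has a bounded $p$th moment. It solves \eqref{model}, and it is ergodic
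as a factor of $(r_t,\eta_t)$. Since $\bE_\theta(B_{s,t}\bar h_s)^p\le C\rho^{t-s}$, iteration
of \eqref{model} gives \eqref{series}.

Differentiating along the path yields
\[
 |h\,\partial_h\bfP_\theta^k\varphi(i,h)|
 \le\|\varphi\|_*\,\E\min\{1,A_{1,k+1}h/\uh\}\le C\|\varphi\|_*\rho^kh^p .
\]
Next run a solution $X$ from $(i,h)$ and a solution $X'$ from $\pi_\theta$ with the same
innovations. Let the two chains move independently until they meet, and together afterwards.
They fail to meet by time $s=1+\lceil k/2\rceil$ with probability at most $Ce^{-ck}$. If they
have met, then
\[
 |\varphi(X_{k+1})-\varphi(X'_{k+1})|\le C\|\varphi\|_*|h_{k+1}-h'_{k+1}|^p
 =C\|\varphi\|_*A_{s,k+1}^p|h_s-h'_s|^p .
\]
Lemma \ref{le:pf} now gives \eqref{contr}.

Finally, put $\chi_k=\bfP_{\theta'}^k\varphi-\pi_{\theta'}(\varphi)$. By telescoping,
\[
 \pi_\theta(\varphi)-\pi_{\theta'}(\varphi)
 =\sum_{k\ge0}\pi_\theta\big((\bfP_\theta-\bfP_{\theta'})\chi_k\big).
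\]
Passing from $\theta'$ to $\theta$ changes both $q_{ij}$ and
$\log(\omega_j+(\alpha_j\eta^2+\beta_j)h)$ by at most $C|\theta-\theta'|$. Hence \eqref{contr}
implies
$|(\bfP_\theta-\bfP_{\theta'})\chi_k(i,h)|\le C\|\varphi\|_*|\theta-\theta'|\rho^k(1+h^p)$,
and \eqref{lip} follows.
\end{proof}

Given $X_s=x$, a string $w=(W_s,\dots,W_{t-1})$ has the density
\[
 \Lambda_\theta(w\mid x)=\prod_{k=s}^{t-1}\phi(Y_k;h_k)\,q_{r_kr_{k+1}},
\]
where the $h_k$ are computed from $x$ and $w$ by \eqref{model}. Put
$R(w)=\sum_{k=s}^{t-1}B_{s,k}(1+Y_k^2)$. This is a function of $w$ alone, and we allow
$t=\infty$ in it.

\begin{lemma}\label{le:dens}
For $x=(i,h)$ and $x'=(i',h')$,
\begin{gather}
 |\log\Lambda_\theta(w\mid x)-\log\Lambda_\theta(w\mid x')|
 \le C\mathbf 1_{\{i\ne i'\}}+CR(w)|h-h'|,\label{sens}\\
 \E\big(R(W_s,W_{s+1},\dots)^{p/2}\mid\F_s\big)\le C(1+h_s^p).\label{Rmom}
\end{gather}
For fixed $\theta\in K'$, the laws of $(W_t)_{t\ge1}$ under $\bP_\theta$ and under all the
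$\PP_{\theta,x}$ are mutually absolutely continuous.
\end{lemma}

\begin{proof}
The two values of $h_k$ differ by $B_{s,k}|h-h'|$, and
$|\partial_h\log\phi(y;h)|\le C(1+y^2)$ for $h\ge\uh$. This proves \eqref{sens}. Inequality
\eqref{Rmom} follows termwise from Lemma \ref{le:pf} and the Cauchy--Schwarz inequality. Thus
the series for the log-likelihood ratio of $\PP_{\theta,x}$ and $\PP_{\theta,x'}$ converges
absolutely, almost surely under both laws, and so the laws are equivalent. The stationary law
is a mixture of them.
\end{proof}

\begin{rem}
The existence of a stationary solution is due to \cite{FRZ}, and geometric ergodicity was
studied in \cite{BPR}. The proof of \eqref{contr} follows the attraction argument of
\cite{LMYY}: first the regimes meet, and then the states contract in $p$th mean. For GARCH
models without switching, moments of small order are a familiar tool \cite{BHK,FZ04}.
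\end{rem}

\section{Maximum Likelihood Estimator}\label{sec:mle}

The exact log-likelihood of $Y_1,\dots,Y_n$, with starting value $x_*$, is
\[
 \ell_n(\theta)=\log\sum_{r_2,\dots,r_{n+1}\in\Sp}\Lambda_\theta(W_1,\dots,W_n\mid x_*).
\]
We call a measurable $\hat\theta_n\in K$ a maximum likelihood estimator if
\begin{equation}\label{mle}
 \ell_n(\hat\theta_n)\ge\max_K\ell_n-\varepsilon_n,
 \qquad\text{where }\varepsilon_n\to0\text{ almost surely}.
\end{equation}
Exact maximizers are included. Write $\PP_\theta=\PP_{\theta,x_*}$, $\PP=\PP_{\theta_0}$ and
$\bP=\bP_{\theta_0}$, and put
\[
 \Y_n=\sigma(Y_1,\dots,Y_n),\qquad
 Z_n(u)=\exp\{\ell_n(\theta_0+u/\sqrt n)-\ell_n(\theta_0)\}.
\]
By Lemma \ref{le:dens}, each $\PP_{\theta_0,x}$ can be realized on the two-sided path space as
$D\cdot\bP$, with a positive density $D$ depending on $(W_t)_{t\ge1}$. Almost sure convergence
and convergence in probability therefore mean the same under all these laws.

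We now regard $h_t=h_t(\theta)$ as the function of $\theta$ and $W_1,\dots,W_{t-1}$ generated
from $x_*$. If the regimes were observed, the score would be the sum of
\[
 \xi_t=\nabla\log q_{r_tr_{t+1}}+\tfrac12\big(Y_t^2/h_t-1\big)\nabla\log h_t .
\]
Let $\bar\xi_t$ be the stationary version at $\theta_0$, defined with the series
\eqref{series} and its termwise gradient. We begin with moment bounds for these variables.

\begin{lemma}\label{le:score}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] For $\theta\in K'$ we have $\E_\theta|\nabla\log h_t|^m+\E_\theta|\xi_t|^m\le C$
and $\E_\theta|\nabla\ell_n(\theta)|^m\le Cn^{m/2}$.
\item[(ii)] For fixed $u\in\RR^d$ and all large $n$, uniformly in $t$ and under $\PP$,
\[
 \big\|h_t(\theta_0+u/\sqrt n)/h_t(\theta_0)-1-n^{-1/2}u^T\nabla\log h_t\big\|_m\le C/n .
\]
\item[(iii)] At $\theta_0$, the differences between $\xi_t$, $Y_t^2/h_t$, $\nabla\log h_t$ and
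their stationary versions tend to zero exponentially fast, almost surely. Moreover
$\bE|\bar\xi_t|^m<\infty$, and for each $k\ge1$ there is a function $\xi_t^{[k]}$ of
$W_{t-k},\dots,W_t$ with
\[
 |\xi_t^{[k]}|\le k,\qquad \|\bar\xi_t-\xi_t^{[k]}\|_{L^2(\bP)}\le Ck^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_t=\sum_{k=1}^tc_{k,t}$, where $c_{1,t}=h_*B_{1,t}$ and the other terms are those of
\eqref{series}. Since $c_{k,t}\le B_{k,t}h_k$, Lemma \ref{le:pf} gives
$\E_\theta c_{k,t}^p\le C\rho^{t-k}$. Also $c_{k,t}/h_t\le\min\{1,c_{k,t}/\uh\}$ and
$\min\{1,x\}^m\le x^p$. Hence
\begin{equation}\label{weights}
 \|c_{k,t}/h_t\|_m\le C\rho^{(t-k)/m}.
\end{equation}
As a function of $\theta$, the term $c_{k,t}$ is a polynomial with nonnegative coefficients and
degree at most $l=t-k+1$. Therefore $|\nabla c_{k,t}|\le Clc_{k,t}$, and for small $|v|$,
\[
 |c_{k,t}(\theta+v)-c_{k,t}(\theta)-v^T\nabla c_{k,t}(\theta)|
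 \le Cl^2|v|^2e^{Cl|v|}c_{k,t}(\theta).
\]
Summing over $k$ and using \eqref{weights} proves (ii) and the first bound in (i). Under
$\PP_\theta$ the $\xi_t$ are martingale differences, and
\begin{equation}\label{fisher}
 \nabla\ell_n(\theta)=\E_\theta\Big(\sum_{t=1}^n\xi_t\Bigm|\Y_n\Big).
\end{equation}
The inequalities of Jensen and Burkholder complete (i). The same argument applies to
\eqref{series}; it shows that $\bar\xi_t$ has all moments and that
$\bE|\nabla\bar h_t|^p<\infty$.

For $s<t$, let $h_t^{(s)}$ and $\xi_t^{(s)}$ be obtained by restarting the variance recursion
from $h_*$ at time $s$. Then $\bar h_t-h_t^{(s)}=B_{s,t}(\bar h_s-h_*)$. Differentiating this
identity, and using that all variances are at least $\uh$, we find
\[
 |\bar\xi_t-\xi_t^{(s)}|\le C(t-s)B_{s,t}
 (1+\bar h_s+|\nabla\bar h_s|)(1+Y_t^2)(1+|\nabla\bar h_t|).
\]
H\"older's inequality gives $\bE|\bar\xi_t-\xi_t^{(s)}|^{p/4}\le C(t-s)\rho^{(t-s)/4}$. The
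same bound holds for $Y_t^2/h_t$ and $\nabla\log h_t$. With $s=1$, the Borel--Cantelli lemma
gives the first assertion of (iii).

Finally let $\xi_t^{[k]}$ be the projection of $\xi_t^{(t-k)}$ onto the ball of radius $k$. Its
squared $L^2$ distance from the projection of $\bar\xi_t$ is at most $Ck^3\rho^{k/4}$. The
latter projection is within $Ck^{-2}$ of $\bar\xi_t$ in $L^2$, because the sixth moment is
finite.
\end{proof}

The following lemma is the main step. It says that the process remains mixing after we
condition on any set of observations.

\begin{lemma}\label{le:mix}
Let $\mathbb T\subset\mathbb Z$, $\G=\sigma(Y_t:t\in\mathbb T)$, $s\in\mathbb Z$ and $m\ge0$.
Put
\[
 \G^-=\G\vee\sigma(W_t:t<s),\qquad \G^+=\G\vee\sigma(W_t:t\ge s+m).
\]
If $f$ is $\G^-$-measurable and $g$ is $\G^+$-measurable, then under $\bP$
\begin{equation}\label{cov}
 \bE|\Cov(f,g\mid\G)|\le C\|f\|_\infty\|g\|_\infty e^{-c\sqrt m},
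\end{equation}
with constants independent of $\mathbb T$. Consequently, if $f$ is measurable with respect to
one of $\G^\pm$ and $\G'$ lies between $\G$ and the other, then
\begin{equation}\label{mix}
 \|\bE(f\mid\G')-\bE(f\mid\G)\|_2\le C\|f\|_\infty e^{-c\sqrt m}.
\end{equation}
\end{lemma}

\begin{proof}
For $g=\bE(f\mid\G')-\bE(f\mid\G)$ we have $\bE g^2=\bE\Cov(f,g\mid\G)$, so \eqref{mix}
follows from \eqref{cov}. To prove \eqref{cov} we may assume that $s=0$, that $m$ is large and
that $|f|,|g|\le1$. By martingale convergence we may also assume, for some $n>m$, that
$\mathbb T\subset[-n,n]$ and that $f,g$ depend only on $W_{-n},\dots,W_n$. In this proof we
drop the bar from $\bar h_t$ and write $\Lambda=\Lambda_{\theta_0}$.

\emph{Step 1: exchanging pieces.} Put $k=\lfloor\sqrt m\rfloor$ and $t_j=(j-1)k$ for
$1\le j\le k+1$. Cut the path into the pieces
\begin{gather*}
 w_0=(X_{-n},W_{-n},\dots,W_{-1}),\qquad w_{k+1}=(W_{t_{k+1}},\dots,W_n),\\
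 w_j=(W_{t_j},\dots,W_{t_{j+1}-1}),\qquad 1\le j\le k .
\end{gather*}
Given $\G$, the variable $f$ is a function of $w_0$ and $g$ is a function of $w_{k+1}$. With
respect to a product measure on the pieces, the conditional law of $w=(w_0,\dots,w_{k+1})$ has
a density proportional to
\[
 \Pi(w)=\prod_{j=1}^{k+1}\Lambda(w_j\mid x_j),
\]
where $x_j$ is the state at time $t_j$ computed from $w_0,\dots,w_{j-1}$.

Let $w^+,w^-$ be conditionally independent copies of $w$. Unconditionally, each has the
stationary law. For $\tau=(\tau_0,\dots,\tau_{k+1})\in\{\pm1\}^{k+2}$ put
\[
 w^\tau=(w_0^{\tau_0},\dots,w_{k+1}^{\tau_{k+1}}),\qquad
 \Gamma(\tau)=\Pi(w^\tau)\Pi(w^{-\tau}),
\]
and let $\langle\cdot\rangle_\Gamma$ denote the average over $\tau$ with weights proportional
to $\Gamma$. The maps $(w^+,w^-)\mapsto(w^\tau,w^{-\tau})$ form a finite group that preserves
the reference measure of the pair. Hence, for bounded $F$,
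\[
 \bE\big(F(w^+,w^-)\mid\G\big)=\bE\big(\langle F(w^\tau,w^{-\tau})\rangle_\Gamma\mid\G\big).
\]
Take $F=\frac12(f(w^+)-f(w^-))(g(w^+)-g(w^-))$. Its conditional mean is $\Cov(f,g\mid\G)$, and
the exchange $\tau$ multiplies it by $\tau_0\tau_{k+1}$. Therefore
\begin{equation}\label{swap}
 \bE|\Cov(f,g\mid\G)|\le2\,\bE\big|\langle\tau_0\tau_{k+1}\rangle_\Gamma\big| .
\end{equation}

\emph{Step 2: the weights nearly factorize.} Choose $\epsilon>0$ with $\rho e^{4p\epsilon}<1$.
Let $\Omega_1$ be the event that, for both copies,
\[
 h_{t_j}\le e^{\epsilon k},\quad R(w_j)\le e^{\epsilon k}\quad(1\le j\le k+1),\qquad
 B_{t_j,t_{j+1}}\le e^{-4\epsilon k}\quad(1\le j\le k).
\]
By Lemma \ref{le:pf} and \eqref{Rmom}, its complement has probability at most $Ce^{-ck}$.

Let $x_j^\pm=(r_{t_j}^\pm,h_{t_j}^\pm)$ be the states of the two copies at time $t_j$. The
mixed path $w^\tau$ has regime $r_{t_j}^{\tau_{j-1}}$ at that time; call its variance
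$h_j^\tau$. The variance at the end of a piece is an affine function of the variance at its
start, so
\[
 h_{j+1}^\tau-h_{t_{j+1}}^{\tau_j}=B_{t_j,t_{j+1}}^{\tau_j}\big(h_j^\tau-h_{t_j}^{\tau_j}\big).
\]
Thus $\delta_j=|h_j^\tau-h_{t_j}^{\tau_{j-1}}|$ satisfies $\delta_1=0$ and, on $\Omega_1$,
$\delta_{j+1}\le e^{-4\epsilon k}(\delta_j+e^{\epsilon k})$. It follows that
$\delta_j\le2e^{-3\epsilon k}$ for all $j$. Define
\[
 \tilde\Gamma(\tau)=\prod_{j=1}^{k+1}
 \Lambda(w_j^{\tau_j}\mid x_j^{\tau_{j-1}})\,\Lambda(w_j^{-\tau_j}\mid x_j^{-\tau_{j-1}}).
\]
By \eqref{sens}, on $\Omega_1$ we have
\begin{equation}\label{fact}
 \max_\tau|\log\Gamma(\tau)-\log\tilde\Gamma(\tau)|\le Cke^{-2\epsilon k}.
\end{equation}
The $j$th factor of $\tilde\Gamma$ depends only on the sign $\tau_{j-1}\tau_j$. Its two values
are
\[
 \kappa_j^+=\Lambda(w_j^+\mid x_j^+)\Lambda(w_j^-\mid x_j^-),\qquad
 \kappa_j^-=\Lambda(w_j^+\mid x_j^-)\Lambda(w_j^-\mid x_j^+).
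\]
These signs are therefore independent under $\tilde\Gamma$, and
\begin{equation}\label{prod}
 \langle\tau_0\tau_{k+1}\rangle_{\tilde\Gamma}
 =\prod_{j=1}^{k+1}\frac{\kappa_j^+-\kappa_j^-}{\kappa_j^++\kappa_j^-}.
\end{equation}

\emph{Step 3: many factors are bounded away from $\pm1$.} Let $b>1$. Call
$j\in\{2,\dots,k\}$ bad for a copy if $h_{t_j}>b$ or $R(w_j)>b$. Let $E_j$ be the event that
$j$ is bad and $h_{t_{j-1}}\le e^{\epsilon k}$. Then $E_j\in\F_{t_{j+1}}$. Lemma \ref{le:pf}
and \eqref{Rmom} give
\[
 \bP(E_j\mid\F_{t_{j-1}})\le Cb^{-p/2}(1+\rho^ke^{p\epsilon k})\le Cb^{-p/2}=:\delta .
\]
So any $l$ of these events with indices of the same parity occur together with probability at
most $\delta^l$. Consequently, at least $k/4$ of the $E_j$ occur with probability at most
$2^k\delta^{k/8}$. Fix $b$ so large that this is at most $e^{-k}$.

Outside an event of probability $Ce^{-ck}$, we now have $\Omega_1$ together with at least
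$k/2-1$ indices that are bad for neither copy. For such an index, \eqref{sens} gives
$|\log(\kappa_j^+/\kappa_j^-)|\le Cb^2$. The corresponding factor in \eqref{prod} thus has
modulus at most a constant smaller than $1$. Together with \eqref{fact} this gives
$|\langle\tau_0\tau_{k+1}\rangle_\Gamma|\le Ce^{-ck}$, and \eqref{swap} proves \eqref{cov}.
\end{proof}

\begin{rem}
In \cite{BRR,DMR} the hidden process, given the data, is a Markov chain satisfying a
minorization condition. Here the hidden state contains $h_t$, and given the data its laws from
two starting points can be mutually singular. Tong and van Handel \cite{TvH} developed a
qualitative theory of conditional ergodicity for such singular situations, but we need a
summable rate. Exchanging parts of two copies of a system is a classical device for Gibbs
measures; see van den Berg \cite{vdB}. In Lemma \ref{le:mix} it allows us to use the estimate
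of Lemma \ref{le:pf} after conditioning, with no bound of the form $\beta_j<1$.
\end{rem}

We turn to identifiability. Let $\B$ be the separable Banach space of $C^1$ functions on
$[\uh,\infty)$ for which $\varphi$ and $h\varphi'$ vanish at infinity, with norm
$\|\cdot\|_*$. Put $e_\lambda(h)=e^{-\lambda h}$. For a positive triple
$\vartheta=(\omega,\alpha,\beta)$ with $\omega\ge\uh$ and for $a\ge0$, define a bounded
operator on $\B$ by
\[
 \Phi_\vartheta^a\varphi(h)=h^{-1/2}e^{-a/(2h)}\varphi(\omega+\alpha a+\beta h).
\]

\begin{lemma}\label{le:indep}
Let $\vartheta_j$ be finitely many distinct triples of this kind. Choose $H>\uh$ such that no
two different lines $h\mapsto\omega_j+\beta_jh$ meet in $[H,\infty)$. Let $T_j\in\B^*$, let
$\nu_j$ be finite nonnegative measures on $[\uh,\infty)$ with unbounded support, and let
$\dot\vartheta_j=(\dot\omega_j,\dot\alpha_j,\dot\beta_j)\in\RR^3$. Suppose that
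\begin{equation}\label{lin}
 \sum_j\Big\{T_j(\Phi_{\vartheta_j}^ae_\lambda)
 -\lambda\,\nu_j\big((\dot\omega_j+\dot\alpha_ja+\dot\beta_jh)\Phi_{\vartheta_j}^ae_\lambda\big)\Big\}=0
\end{equation}
for all $\lambda>0$ and all $a$ in a half-line $(a_0,\infty)$. Then, for every $j$, we have
$\dot\vartheta_j=0$ and $T_j$ vanishes on $C_c^\infty(H,\infty)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put
\[
 s_j(h)=\frac1{2h}+\lambda\alpha_j,\qquad E_j(h)=h^{-1/2}e^{-\lambda(\omega_j+\beta_jh)},
\]
so that $\Phi_{\vartheta_j}^ae_\lambda=e^{-as_j}E_j$. For $\chi\in C^\infty(\RR)$ consider
\begin{equation}\label{dist}
 \sum_j\Big\{T_j\big(\chi(s_j)E_j\big)
 +\lambda\,\nu_j\Big(\big[\dot\alpha_j\chi'(s_j)-(\dot\omega_j+\dot\beta_jh)\chi(s_j)\big]E_j\Big)\Big\}.
\end{equation}
This expression is bounded by a multiple of the $C^1$ norm of $\chi$ on a compact interval, so
it defines a distribution with compact support. Its Laplace transform is entire, and by
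\eqref{lin} it vanishes on a half-line. Hence \eqref{dist} is zero for every $\chi$.

Fix $i$. Among the indices with $\alpha_j=\alpha_i$ the lines are distinct, so they are
strictly ordered on $(H,\infty)$. By induction, assume the conclusion for those whose line
lies below line $i$. Given $\varphi\in C_c^\infty(H,\infty)$, choose $\chi$ supported in
$\lambda\alpha_i+(0,1/(2H))$ such that $\chi(s_i)E_i=\varphi$.

For large $\lambda$, the terms of \eqref{dist} with $\alpha_j\ne\alpha_i$ vanish, because
$s_j$ avoids the support of $\chi$. The terms of the lower lines vanish by the induction
hypothesis. The terms of the higher lines are $O(\lambda^2e^{-c\lambda})$. Since
$ds_i/dh=-1/(2h^2)$, the $i$th term equals
\[
 T_i(\varphi)
 -\lambda\,\nu_i\big((\dot\omega_i+\dot\beta_ih)\varphi+\dot\alpha_i(2h^2\varphi'+h\varphi)\big)
 -2\lambda^2\dot\alpha_i\beta_i\,\nu_i(h^2\varphi).
\]
This polynomial in $\lambda$ tends to zero at infinity, so its coefficients vanish. As
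$\varphi$ is arbitrary and $\nu_i$ has unbounded support, we obtain in turn $\dot\alpha_i=0$,
$\dot\omega_i=\dot\beta_i=0$ and $T_i(\varphi)=0$.
\end{proof}

For a bounded function $\psi$ on $\RR^3$ write $m_\psi(\theta)=\bE_\theta\psi(Y_1,Y_2,Y_3)$.

\begin{lemma}\label{le:sep}
There is a finite family $\Psi$ of measurable functions on $\RR^3$, bounded by $1$, such that
\[
 \max_{\psi\in\Psi}|m_\psi(\theta)-m_\psi(\theta_0)|\ge c|\theta-\theta_0|,\qquad\theta\in K'.
\]
\end{lemma}

\begin{proof}
Let $\nu_{\theta,j}=\bP_\theta(r_2=j,\ \bar h_1\in\cdot)$. These measures have unbounded
support, because all $\alpha_i$ and $q_{ij}$ are positive. By \eqref{lip} they are Lipschitz in
$\theta$ as elements of $\B^*$. Define
\[
 G_\theta(a,\lambda)=\sum_j\nu_{\theta,j}(\Phi_{\vartheta_j}^ae_\lambda),\qquad
 \tilde G_\theta(b,a,\lambda)=\sum_{j,k}q_{jk}\,
 \nu_{\theta,j}(\Phi_{\vartheta_j}^b\Phi_{\vartheta_k}^ae_\lambda).
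\]
Since $\E\cos(\sqrt{2\lambda h}\,\eta_1)=e^{-\lambda h}$, for bounded $\chi$ we have
\begin{align*}
 \bE_\theta\big[\chi(Y_1)\cos(\sqrt{2\lambda}\,Y_2)\big]
 &=(2\pi)^{-1/2}\int\chi(y)G_\theta(y^2,\lambda)\,dy,\\
 \bE_\theta\big[\chi(Y_1,Y_2)\cos(\sqrt{2\lambda}\,Y_3)\big]
 &=(2\pi)^{-1}\iint\chi(y,y')\tilde G_\theta(y^2,y'^2,\lambda)\,dy\,dy'.
\end{align*}
Consider the countable family of these test functions in which $\lambda>0$ is rational and
$\chi$ is the indicator of a rational interval or rectangle. If the lemma fails, there are
$\theta_n\in K'\setminus\{\theta_0\}$, with $\epsilon_n=|\theta_n-\theta_0|$, such that
$m_\psi(\theta_n)-m_\psi(\theta_0)=o(\epsilon_n)$ for every $\psi$ in the family. We may assume
that $\theta_n\to\theta^*$.

The integrands defining $G$ and $\tilde G$ are smooth. They and their derivatives decay
exponentially in $h$, locally uniformly in the triples and in $a,b\ge0$, $\lambda>0$. Hence the
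two quotients below are locally bounded in $C^1$. Every locally uniform limit of them
integrates to zero against the above $\chi$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{quot}
 (G_{\theta_n}-G_{\theta_0})/\epsilon_n\to0,\qquad
 (\tilde G_{\theta_n}-\tilde G_{\theta_0})/\epsilon_n\to0\qquad\text{pointwise}.
\end{equation}
From now on $\vartheta_j$, $q_{jk}$, $\nu_j$ and $\Phi_j^a=\Phi_{\vartheta_j}^a$ refer to
$\theta_0$.

\emph{Case 1: $\theta^*\ne\theta_0$.} Then $G_{\theta^*}=G_{\theta_0}$ and
$\tilde G_{\theta^*}=\tilde G_{\theta_0}$. Group the terms of $G_{\theta^*}-G_{\theta_0}$ by
distinct triples and apply Lemma \ref{le:indep} with all $\dot\vartheta_j=0$. Since $\nu_j$
charges $(H,\infty)$, each of the $N$ distinct triples of $\theta_0$ must occur in $\theta^*$.
After relabelling $\theta^*$, the triples therefore agree, and $T_j=\nu_{\theta^*,j}-\nu_j$
vanishes on $C_c^\infty(H,\infty)$. The matrix $\dot q=(q^*_{jk}-q_{jk})$ is nonzero by the
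choice of $K'$. Put
\[
 T_{jk}=q^*_{jk}\nu_{\theta^*,j}-q_{jk}\nu_j=q^*_{jk}T_j+\dot q_{jk}\nu_j .
\]

\emph{Case 2: $\theta^*=\theta_0$.} Along a subsequence, $(\theta_n-\theta_0)/\epsilon_n$ tends
to a unit vector with components $(\dot\vartheta_j)$ and $\dot q$, and
$(\nu_{\theta_n,j}-\nu_j)/\epsilon_n$ tends to some $T_j$ in the weak* topology of $\B^*$. The
first limit in \eqref{quot} is then exactly \eqref{lin}. Hence all $\dot\vartheta_j$ are zero
and each $T_j$ vanishes on $C_c^\infty(H,\infty)$. In particular $\dot q\ne0$, and the triples
of $\theta_n$ differ from those of $\theta_0$ by $o(\epsilon_n)$. Put
\[
 T_{jk}=q_{jk}T_j+\dot q_{jk}\nu_j .
\]

In both cases $T_{jk}=\dot q_{jk}\nu_j$ on $C_c^\infty(H,\infty)$, and the identity for
$\tilde G$ reads
\[
 \sum_{j,k}T_{jk}(\Phi_j^b\Phi_k^ae_\lambda)=0 .
\]
For fixed $b$, Lemma \ref{le:indep} shows that each functional $\sum_jT_{jk}\circ\Phi_j^b$
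vanishes on $C_c^\infty(H,\infty)$, and so on its closure in $\B$. If $\alpha_jb>H+1$ for all
$j$, this functional depends only on the values of its argument on $[H+1,\infty)$. There
$e_\lambda$ agrees with an element of that closure. Thus $\sum_jT_{jk}(\Phi_j^be_\lambda)=0$
for all large $b$ and all $\lambda>0$. A last application of Lemma \ref{le:indep} shows that
$T_{jk}$ vanishes on $C_c^\infty(H,\infty)$. This forces $\dot q=0$, a contradiction.
\end{proof}

This separation makes the likelihood ratio small away from $\theta_0$.

\begin{lemma}\label{le:aff}
For every $m\ge2$ there is $C$ such that $\E\,Z_n(u)^{1/2}\le C|u|^{-m}$ whenever $n\ge3$,
$u\ne0$ and $\theta_0+u/\sqrt n\in K'$.
\end{lemma}

\begin{proof}
Let $\psi\in\Psi$, $\psi_t=\psi(Y_t,Y_{t+1},Y_{t+2})$ and $\varphi(x)=\E_{\theta,x}\psi_1$. We
have
\[
 h\,\partial_h\log\Lambda_\theta(W_1,W_2,W_3\mid(i,h))
 =\frac12\sum_{t=1}^3(\eta_t^2-1)\frac{B_{1,t}h}{h_t},
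\]
and $B_{1,t}h\le h_t$. Hence $\|\varphi\|_*\le C$. For $0\le k<t$, the variable
$\E_\theta(\psi_t\mid\F_{t-k})-m_\psi(\theta)$ is bounded by $2$, and by \eqref{contr} its
$L^1$ norm is at most $C\rho^k$. Its $L^{2m}$ norm is therefore at most $C\rho^{k/(2m)}$, and
$\sum_t|\E_\theta\psi_t-m_\psi(\theta)|\le C$.

With $\F_s$ trivial for $s\le1$, write
\[
 \psi_t-\E_\theta\psi_t=\sum_{k\ge-3}
 \big[\E_\theta(\psi_t\mid\F_{t-k})-\E_\theta(\psi_t\mid\F_{t-k-1})\big].
\]
For each $k$ the brackets are martingale differences in $t$. Burkholder's inequality, summed
over $k$, shows that $\bar\psi_n=(n-2)^{-1}\sum_{t=1}^{n-2}\psi_t$ satisfies
\[
 \E_\theta|\bar\psi_n-m_\psi(\theta)|^{2m}\le Cn^{-m},\qquad\theta\in K'.
\]
For $\theta=\theta_0+u/\sqrt n$, choose $\psi$ attaining the maximum in Lemma \ref{le:sep}. Let
$E$ be the event that $\bar\psi_n$ is closer to $m_\psi(\theta)$ than to $m_\psi(\theta_0)$.
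Then $\PP(E)+\PP_\theta(E^c)\le C|u|^{-2m}$. By the Cauchy--Schwarz inequality,
$\E\,Z_n(u)^{1/2}\le\PP(E)^{1/2}+\PP_\theta(E^c)^{1/2}$, which proves the lemma.
\end{proof}

We shall use the conditional central limit theorem in the following form (see \cite{DM}). Let
$(M_t)$ be stationary, ergodic, square integrable martingale differences with covariance $J$,
relative to a stationary filtration $(\HH_t)$. Then, for every $k$ and $v$,
\begin{equation}\label{cclt}
 \E\Big[\exp\Big(\mathrm i\,v^Tn^{-1/2}\sum_{t=1}^nM_t\Big)\Bigm|\HH_k\Big]
 \longrightarrow e^{-v^TJv/2}\quad\text{in }L^1 .
\end{equation}
We can now prove local asymptotic normality. Put $\Delta_n=n^{-1/2}\nabla\ell_n(\theta_0)$.

\begin{theorem}\label{th:lan}
Under Assumptions \ref{a1} and \ref{a2}, the Fisher information
$I=\lim_n\E(\Delta_n\Delta_n^T)$ exists and is positive definite. Under $\bP$, and under
$\PP_{\theta_0,x}$ for every $x$, we have $\Delta_n\Rightarrow\NN(0,I)$ and
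\begin{equation}\label{lan}
 \log Z_n(u)=u^T\Delta_n-\tfrac12u^TIu+o_P(1),\qquad u\in\RR^d .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the complete score given the data.} Put
\[
 \Y=\sigma(Y_t:t\in\mathbb Z),\qquad \HH_t=\Y\vee\sigma(W_s:s\le t),\qquad
 \zeta_t=\bE(\bar\xi_t\mid\Y).
\]
We claim that, in $L^2(\bP)$,
\begin{align}
 \|\bE(\bar\xi_t-\zeta_t\mid\HH_0)\|_2&\le Ct^{-2},&&t\ge1,\label{gor}\\
 \|\zeta_t-\bE(\bar\xi_t\mid\Y_n)\|_2&\le C\min\{t,n+1-t\}^{-2},&&1\le t\le n.\label{loc}
\end{align}
For \eqref{gor}, replace $\bar\xi_t$ by $\xi_t^{[k]}$ with $k=\lceil t/2\rceil$ and apply
\eqref{mix} with $\G=\Y$. For \eqref{loc}, take $k=\lceil\min\{t,n+1-t\}/2\rceil$ and apply
\eqref{mix} twice. The first application passes from $\Y$ to $\sigma(Y_s:s\le n)$, and the
second from there to $\Y_n$.

By \eqref{gor}, the series $g_t=\sum_{k\ge1}\bE(\bar\xi_{t+k}-\zeta_{t+k}\mid\HH_t)$ converges
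in $L^2$. As in Gordin's method \cite{Go}, the variables
$M_t=\bar\xi_t-\zeta_t+g_t-g_{t-1}$ are stationary ergodic martingale differences for
$(\HH_t)$. Let $J$ be their covariance, and define
\[
 U_n^c=n^{-1/2}\sum_{t=1}^n\xi_t,\qquad U_n=n^{-1/2}\sum_{t=1}^n\bE(\bar\xi_t\mid\Y_n).
\]
By \eqref{loc} and Lemma \ref{le:score}(iii),
$U_n^c-U_n=n^{-1/2}\sum_{t=1}^nM_t+o_P(1)$.

Let $\PP'=D\cdot\bP$ be any of the laws in the theorem. For bounded $V$,
\[
 \E'|\E'(V\mid\Y_n)|=\bE|\bE(DV\mid\Y_n)|
 \le\bE\big[D\,|\bE(V\mid\HH_k)|\big]+\|V\|_\infty\,\bE|D-\bE(D\mid\HH_k)| .
\]
The last expectation tends to zero as $k\to\infty$. Thus \eqref{cclt} implies
\begin{equation}\label{cond}
 \E'\big(e^{\mathrm iv^T(U_n^c-U_n)}\mid\Y_n\big)\to e^{-v^TJv/2}\quad\text{in }L^1(\PP').
\end{equation}
The $\bar\xi_t$ are themselves martingale differences for the filtration
$\sigma(W_s:s\le t)$. The same argument gives $U_n^c\Rightarrow\NN(0,I_c)$ under $\PP'$, where
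\[
 I_c=\bE(\bar\xi_1\bar\xi_1^T)
 =\bE\big[(\nabla\log q_{r_1r_2})^{\otimes2}\big]
 +\tfrac12\bE\big[(\nabla\log\bar h_1)^{\otimes2}\big].
\]
Since $U_n$ is $\Y_n$-measurable, \eqref{cond} yields
$\E'e^{\mathrm iv^TU_n}\to e^{-v^T(I_c-J)v/2}$. Hence $U_n\Rightarrow\NN(0,I)$ under $\PP'$,
where we now define $I=I_c-J$.

\emph{Step 2: the complete likelihood ratio.} We work under $\PP$. Let
$\theta_n=\theta_0+u/\sqrt n$, and put
\[
 Z_n^c(u)=\frac{\Lambda_{\theta_n}(W_1,\dots,W_n\mid x_*)}
 {\Lambda_{\theta_0}(W_1,\dots,W_n\mid x_*)},\qquad
 e_t=\frac{h_t(\theta_n)}{h_t(\theta_0)}-1 .
\]
By Lemma \ref{le:score}, $\|e_t\|_m\le Cn^{-1/2}$ for each $m$. Hence
$\max_{t\le n}|e_t|=o_P(1)$. When $|e_t|\le1/2$,
\[
 \log\frac{\phi(Y_t;h_t(\theta_n))}{\phi(Y_t;h_t(\theta_0))}
 =\tfrac12(\eta_t^2-1)e_t+\big(\tfrac14-\tfrac12\eta_t^2\big)e_t^2
 +O\big((1+\eta_t^2)|e_t|^3\big).
\]
The sum of the remainders is $o_P(1)$. By Lemma \ref{le:score}(ii) we may replace $e_t$ by
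$n^{-1/2}u^T\nabla\log h_t$. In the linear term the resulting error is a martingale with $L^2$
norm $O(n^{-1/2})$, and in the quadratic term it has $L^1$ norm $O(n^{-1/2})$. Expanding the
transition probabilities as well, we obtain
\[
 \log Z_n^c(u)=u^TU_n^c-\frac1{2n}\sum_{t=1}^n(u^T\nabla\log q_{r_tr_{t+1}})^2
 +\frac1n\sum_{t=1}^n\big(\tfrac14-\tfrac12\eta_t^2\big)(u^T\nabla\log h_t)^2+o_P(1).
\]
Lemma \ref{le:score}(iii) and the ergodic theorem now give
\[
 \log Z_n^c(u)=u^TU_n^c-\tfrac12u^TI_cu+o_P(1).
\]
The variables $Z_n^c(u)$ are nonnegative with mean $1$, and their limit in law also has mean
$1$. They are therefore uniformly integrable.

\emph{Step 3: integrating out the regimes.} Let $G\sim\NN(0,J)$ and
$\tilde F(x)=\E F(x+G)$. By \eqref{cond},
\[
 \E\big(F(U_n^c)\mid\Y_n\big)-\tilde F(U_n)=o_P(1)
\]
for every trigonometric polynomial $F$. By tightness this extends to all bounded continuous
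$F$. Apply it to truncations of $F(x)=\exp(u^Tx-\frac12u^TI_cu)$. Since
$Z_n(u)=\E(Z_n^c(u)\mid\Y_n)$, uniform integrability and the tightness of $U_n$ allow us to
remove the truncation. This gives
\[
 Z_n(u)=\exp\big(u^TU_n-\tfrac12u^TIu\big)+o_P(1).
\]
In the same way, truncations of $F(x)=x$ together with \eqref{fisher} give
$\Delta_n=U_n+o_P(1)$. This proves \eqref{lan} and the limit law of $\Delta_n$. By Lemma
\ref{le:score}(i), also $\E(\Delta_n\Delta_n^T)\to I$.

Suppose finally that $u^TIu=0$ for some $u\ne0$. Then $Z_n(su)\to1$ in probability for every
$s>0$, so $\liminf_n\E\,Z_n(su)^{1/2}\ge1$. For large $s$ this contradicts Lemma \ref{le:aff}.
\end{proof}

The next theorem is our main result.

\begin{theorem}\label{th:mle}
Let Assumptions \ref{a1} and \ref{a2} hold. Suppose that the data come from the stationary
solution of \eqref{model} with parameter $\theta_0$, or from the solution with any fixed
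initial state. Then every estimator satisfying \eqref{mle} converges almost surely to
$\theta_0$, and
\[
 \sqrt n(\hat\theta_n-\theta_0)=I^{-1}\Delta_n+o_P(1)\Rightarrow\NN(0,I^{-1}),\qquad
 2\big(\ell_n(\hat\theta_n)-\ell_n(\theta_0)\big)\Rightarrow\chi^2_d .
\]
If the initial state is $x_*$ and $\hat\theta_n$ is an exact maximizer, then all moments of
$\sqrt n(\hat\theta_n-\theta_0)$ converge as well.
\end{theorem}

\begin{proof}
It suffices to prove the assertions on almost sure convergence and convergence in probability
under $\PP$. The limit laws then follow from Theorem \ref{th:lan}.

Put $F_n(u)=Z_n(u)^{1/(2d)}$. For $\theta=\theta_0+u/\sqrt n\in K'$, a change of measure and
Lemma \ref{le:score}(i) give
\begin{equation}\label{sob}
 \E|\nabla_uF_n(u)|^{2d}=(2d)^{-2d}\,\E_\theta|n^{-1/2}\nabla\ell_n(\theta)|^{2d}\le C .
\end{equation}
Let $\Box\subset\sqrt n(K'-\theta_0)$ be a unit cube at distance $R\ge1$ from the origin. By
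Morrey's inequality, the oscillation of $F_n$ on a subcube of side $\delta\le1$ is at most
$C\delta^{1/2}\|\nabla_uF_n\|_{L^{2d}(\Box)}$. By \eqref{sob}, this bound exceeds $1/4$ with
probability at most $C\delta^d$.

If the bound is at most $1/4$ and $\sup_\Box Z_n\ge e^{-1}$, then $F_n\ge1/4$ on a whole
subcube. In that case $\int_\Box Z_n^{1/2}\,du\ge4^{-d}\delta^d$. By Lemma \ref{le:aff}, this
has probability at most $C\delta^{-d}R^{-2m}$. Choosing $\delta^d=R^{-m}$, we get
$\PP(\sup_\Box Z_n\ge e^{-1})\le CR^{-m}$.

For large $n$, every lattice cube that meets $\sqrt n(K-\theta_0)$ lies in
$\sqrt n(K'-\theta_0)$. Summing over these cubes, and using that $m$ is arbitrary, we obtain
for every $m$
\begin{equation}\label{tail}
 \PP\Big(\sup_{\theta\in K,\ \sqrt n|\theta-\theta_0|\ge R}\ell_n(\theta)
 \ge\ell_n(\theta_0)-1\Big)\le CR^{-m}.
\end{equation}
With $R=\epsilon\sqrt n$ and $m=4$, the Borel--Cantelli lemma gives strong consistency.
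Inequality \eqref{tail} also shows that $\hat u_n=\sqrt n(\hat\theta_n-\theta_0)$ is tight, and
that all its moments are bounded when $\hat\theta_n$ is an exact maximizer.

By \eqref{sob} and Morrey's inequality, the functions $F_n$ are equicontinuous in probability
on bounded sets. Hence \eqref{lan} holds uniformly on bounded sets. The quadratic function in
\eqref{lan} is maximal at the tight sequence $u_n^*=I^{-1}\Delta_n$. Moreover
$\theta_0+u_n^*/\sqrt n\in K$ with probability tending to $1$. On that event,
\[
 \tfrac12(\hat u_n-u_n^*)^TI(\hat u_n-u_n^*)
 =\log Z_n(u_n^*)-\log Z_n(\hat u_n)+o_P(1)\le\varepsilon_n+o_P(1).
\]
Thus $\hat u_n=I^{-1}\Delta_n+o_P(1)$ and
$2\log Z_n(\hat u_n)=\Delta_n^TI^{-1}\Delta_n+o_P(1)$, which completes the proof.
\end{proof}

\begin{rem}
By Theorem \ref{th:lan}, the expansion in Theorem \ref{th:mle} means that $\hat\theta_n$ is
regular and attains the bound in H\'ajek's convolution theorem \cite[Chapter II]{IH}. The
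locally uniform version of \eqref{lan} also gives
\[
 2\big(\ell_n(\hat\theta_n)-\ell_n(\hat\theta_n+u/\sqrt n)\big)=u^TIu+o_P(1),
\]
so $I$ can be estimated consistently from the likelihood.
\end{rem}

\begin{rem}
The passage from the complete to the observed likelihood in Theorem \ref{th:lan} is in the
spirit of Le Cam and Yang \cite{LY} and of Bickel and Ritov \cite{BR}. The proof of
\eqref{tail} follows \cite{IH}. Tests built from finite-dimensional marginals were used to
prove consistency for general hidden Markov models in \cite{DMOH}. In \cite{BRR,DMR} the
nonsingularity of the information is a hypothesis, while here it follows from Lemma
\ref{le:sep}. Distinctness of the regimes cannot be dropped: if $N=2$ and the two triples
coincide, the law of the data does not depend on $Q$.
\end{rem}

\begin{rem}
Our results concern Gaussian innovations, order $(1,1)$, a known number of regimes, and a
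compact parameter set inside the stationarity region. Higher orders, other innovation laws and
boundary parameters are not covered.
\end{rem}

\section{Examples}\label{sec:ex}

In the first example one regime is explosive and the data have infinite variance.

\begin{expl}
Let $N=2$ and
\[
 Q=\begin{pmatrix}1/2&1/2\\1/10&9/10\end{pmatrix},\qquad
 \vartheta_1=(1,\,1,\,3/2),\qquad\vartheta_2=(1/10,\,1/10,\,3/5).
\]
Then $\mu=(1/6,5/6)$, and Jensen's inequality gives
\[
 \gamma(\theta_0)\le\tfrac16\log\tfrac52+\tfrac56\log\tfrac7{10}<\tfrac16\log\tfrac12<0 .
\]
Since $\beta_1>1$, the variance recursion amplifies differences exponentially along every long
run of regime $1$, and all such runs enter the likelihood. Moreover
$q_{11}(\alpha_1+\beta_1)=5/4$. Hence $\bE A_{0,k}\ge\mu_1(5/4)^k$, which implies
$\bE Y_t^2=\infty$. The autocovariances used in \cite{FZ08} therefore do not exist.
Nevertheless, Theorem \ref{th:mle} applies to every compact set
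$K\subset\Theta\cap\{\beta_1>\beta_2\}$ with $\theta_0$ in its interior. The estimator of all
eight parameters is asymptotically normal at rate $\sqrt n$.
\end{expl}

The second example shows that efficiency need not require a sum over $N^n$ paths.

\begin{expl}
Suppose that only the intercept differs between the true regimes, say
$\vartheta_1=(2,\,0.1,\,0.8)$ and $\vartheta_2=(0.2,\,0.1,\,0.8)$, and let $Q$ be any positive
transition matrix. Then $\gamma(\theta_0)\le\log0.9<0$ and the triples are distinct. Choose $K$
as in Assumptions \ref{a1} and \ref{a2}, with $\bar\beta:=\max_K\max_j\beta_j<1$. The argument
below applies to any model for which $K$ has this property.

Define $\ell_n^{[k]}$ like $\ell_n$, but for $t>k$ replace $h_t$ by the value $h_t^{(t-k)}$
obtained by restarting the recursion from $h_*$ at time $t-k$. This value depends on only $k$
regimes. The forward algorithm therefore evaluates $\ell_n^{[k]}(\theta)$ in $O(nkN^{k+1})$
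operations. Put $V_n=1+\max_{t\le n}Y_t^2$. For every regime path and every $\theta\in K$, we
have $h_t\le CV_n$ and $|h_t-h_t^{(t-k)}|\le C\bar\beta^kV_n$. Hence
\[
 \max_K|\ell_n-\ell_n^{[k]}|\le Cn\bar\beta^kV_n^2 .
\]
Since $\bE|Y_t|^{2p}<\infty$, the Borel--Cantelli lemma gives $V_n=O(n^{2/p})$ almost surely.
Take $k=\lceil a\log n\rceil$ with $a|\log\bar\beta|>1+4/p$. Then the difference tends to zero
almost surely, so a maximizer of $\ell_n^{[k]}$ satisfies \eqref{mle}. By Theorem \ref{th:mle}
it is asymptotically normal and efficient, and each evaluation of its criterion takes a number
of operations polynomial in $n$.
\end{expl}

\end{document}
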